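\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\refE}[1]{(\ref{E:#1})}
\newcommand{\refS}[1]{Section~\ref{S:#1}}
\newcommand{\refT}[1]{Theorem~\ref{T:#1}}
\newcommand{\refP}[1]{Proposition~\ref{P:#1}}
\newcommand{\refD}[1]{Definition~\ref{D:#1}}
\newcommand{\refC}[1]{Corollary~\ref{C:#1}}
\newcommand{\refL}[1]{Lemma~\ref{L:#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
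\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title[Jump deformations of current algebras]
{Jump deformations of current algebras and geometric rigidity
in countable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional complex simple Lie algebra.
Fialowski and Schlichenmaier showed that the formally rigid current
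algebra $\g\otimes\C[z^{-1},z]$ has jump deformations to elliptic current
algebras, and hence is not geometrically rigid.
We determine all finitely generated Lie algebras to which it has a
jump deformation. They are the finitely generated dense
subalgebras of $\g\otimes\C((z))$, and we characterize them intrinsically.
The current algebra of an affine variety occurs exactly if the variety
is irreducible and is either of dimension at least two or a curve with at
least two points at infinity.
Each of these algebras also gives a deformation of the affine Lie algebra.
Furthermore, we show that a geometrically or analytically rigid Lie algebra of
countable dimension is locally finite and has an abelian ideal
of finite codimension. In particular, no finitely generated
infinite dimensional Lie algebra is rigid in either sense.
An example shows that analytically rigid Lie algebras of
infinite dimension nevertheless exist.
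\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Deformation theory asks two questions about a given structure:
whether it can be deformed at all, and which structures it can be
deformed into.
For a finite-dimensional Lie algebra $\L$ with $\H^2(\L,\L)=0$, the theory
of Gerstenhaber \cite{Ger} and of Nijenhuis and Richardson \cite{NR}
answers both, since all nearby algebras are isomorphic to $\L$.
In infinite dimension the vanishing of this space still implies
formal rigidity, but it does not control families over a variety.

This was discovered by Fialowski and Schlichenmaier, first for the Witt
algebra \cite{FS1} and then for the \emph{classical current algebra}
$\gb=\g\otimes\C[z^{-1},z]$ of a finite-dimensional simple Lie algebra $\g$.
By Lecomte and Roger \cite{LR}, $\gb$ is formally rigid.
The main result of \cite{FS2}, Theorem~4.8 there, is that $\gb$ is
neither geometrically nor analytically rigid. It is proved by means of
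\emph{jump deformations}. These are families over the affine line
which have $\gb$ as the fibre over the origin and one fixed algebra
as the fibre over all other points. The algebras reached in \cite{FS2}
are the current algebras of certain twice punctured elliptic curves,
of the three times punctured sphere, and of a twice punctured nodal cubic.
The families extend to the affine Lie algebra $\gh$.

These results were developed further in \cite{FS3}.
Fialowski and de Montigny \cite{FdM} described the same families
as diagonal contractions. Wagemann \cite{Wag} attached deformations of
vector field algebras to families of pointed curves of any genus, and noted
that his approach carries over to current algebras.
In all these works the deformed algebras come from deforming the
underlying curve or scheme. As far as we know, it has remained open which
algebras can be reached from $\gb$, and which infinite dimensional Lie
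algebras can be rigid. We strengthen the theorem of \cite{FS2} in
both directions.

\medskip
Our first result, \refT{main}, is a classification.
\emph{There is a jump deformation of $\gb$ to a finitely generated Lie algebra
$\G$ if and only if $\G$ is isomorphic to a dense subalgebra of
$\g\otimes\C((z))$.}
Nothing is assumed about the shape of the family or of $\G$.
The theorem also gives an intrinsic test. Such a $\G$ determines an
irreducible affine variety and a form of $\g$ over its function field.
The condition is that the variety has dimension at least two, or is a curve with
at least two points at infinity, at one of which the form splits.

Thus the current algebras of Krichever--Novikov type of every genus occur,
provided there are at least two marked points. This special case is
implicit in the almost-graded bases of \cite{KN}, \cite{Schl}.
On the other hand, $\g\otimes\C[z]$ and the other one-point algebras do not
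occur. Less expectedly, the dimension of the underlying variety can jump.
The toroidal algebras $\g\otimes\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ and the algebras
$\g\otimes\C[z_1,\dots,z_n]$ are jump deformations of $\gb$ for all $n\ge2$.
Every algebra which occurs can be reached by a diagonal contraction,
and has a central extension which is a jump deformation of $\gh$.

\medskip
Our second result, \refT{nonrigid}, removes the hypothesis that the algebra is a
current algebra.
\emph{A Lie algebra of countable dimension which is geometrically or
analytically rigid is locally finite, and it is the semidirect product of a
finite-dimensional subalgebra and an abelian ideal.}
This contains the non-rigidity statements of \cite{FS1} and \cite{FS2}.
It applies equally to all infinite dimensional Kac--Moody algebras and to all
simple Lie algebras of countably infinite dimension.
For analytic rigidity the conclusion cannot be improved to
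``finite-dimensional'': the semidirect
product of $\mathfrak{sl}_2$ with countably many copies of $\C^2$
is analytically rigid (\refP{example}).

\medskip
The article is organized as follows. \refS{theory} contains the definitions
and the two main results we quote.
In \refS{orders} we attach a variety and a form of $\g$ to a Lie algebra which
spans $\g$ over some field. This uses the method of Razmyslov \cite{Raz} and
Zubrilin \cite{Zub} for absorbing traces into alternating polynomials.
A related passage between subalgebras of loop algebras and sheaves of Lie
algebras on curves is used for the classical Yang--Baxter equation,
see e.g.\ \cite{AB}.
In \refS{families} we construct the families and their central extensions.
In \refS{class} we show that no other algebras occur.
\refS{rigid} treats arbitrary Lie algebras of countable dimension and is
independent of Sections \ref{S:orders}--\ref{S:class}.
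The rigid example is verified in an appendix.

\section{Preliminaries on deformations and forms}\label{S:theory}

Algebras and tensor products are over $\C$ unless indicated otherwise.
Throughout, $\g$ is a simple Lie algebra of finite dimension $d$ with
Killing form $\beta$, and $\g((z))=\g\otimes\C((z))$.
For a vector space $V$ we write $V[[t]]$ for the space of all power series with
coefficients in $V$, and $V((t))=V[[t]][t^{-1}]$.

\subsection{Global deformations}
We use the definitions of \cite{FF} and \cite[Section 2]{FS2}.
Let $A$ be a commutative algebra with an augmentation $\epsilon:A\to\C$.
A \emph{deformation} of a Lie algebra $\L$ with base $A$ is a Lie $A$-algebra
structure on $A\otimes\L$ for which $\epsilon\otimes\mathrm{id}$ is a
homomorphism onto $\L$. Equivalently, it is a Lie $A$-algebra $\M$
which is free as an $A$-module, together with an isomorphism
$\M/(\ker\epsilon)\M\cong\L$. Indeed, a basis of $\M$ reduces to a basis of
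$\L$ and so identifies $\M$ with $A\otimes\L$.
We call $\M$ \emph{trivial} if it is isomorphic to $A\otimes\L$
with the $A$-bilinear extension of the bracket of $\L$. After composition with an
automorphism of $\L$, such an isomorphism is compatible with
$\epsilon\otimes\mathrm{id}$.

If $A=\C[S]$ for an affine variety $S$, then $\epsilon$ is a point $x_0\in S$,
and each $x\in S$ gives a fibre $\M|_x$. For $A=\C[t]$ the base point is
always $t=0$.

\begin{definition}
A \emph{jump deformation of $\L$ to $\G$} is a deformation $\M$ of $\L$ with
base $\C[t]$ such that $\M|_\alpha\cong\G$ for all $\alpha\neq0$.
For convenience we allow $\G\cong\L$.
\end{definition}

\subsection{Rigidity}
The algebra $\L$ is \emph{geometrically rigid} if each deformation over an
affine variety becomes trivial on a Zariski neighbourhood of the base point.
It is \emph{analytically rigid} if each deformation whose base is the algebra
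of holomorphic functions on a neighbourhood of $0\in\C^k$ becomes
trivial on a smaller neighbourhood.
It is \emph{formally rigid} if all formal deformations, which are defined by
means of completed tensor products, are trivial.
This holds whenever $\H^2(\L,\L)=0$; see \cite[Section 2]{FS2}.
We need the formal rigidity of $\gb$ in the following form.

\begin{theorem}[\cite{LR}; see also {\cite[Theorem 4.8]{FS2}}]\label{T:LR}
Let $\mu=\sum_{n\ge0}s^n\mu_n$ be a Lie bracket on $\gb[[s]]$ such that $\mu_0$
is the bracket of $\gb$. Then some $\C[[s]]$-linear automorphism of $\gb[[s]]$,
congruent to the identity modulo $s$, transforms $\mu$ into $\mu_0$.
\end{theorem}

\subsection{Forms of $\g$}
Let $F\supseteq\C$ be a field. A \emph{form} of $\g$ over $F$ is a Lie
$F$-algebra which becomes isomorphic to $\g\otimes F'$ over some extension $F'$
of $F$. By the Nullstellensatz, $F'$ can be taken finite over $F$.
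The form is \emph{split} if it is isomorphic to $\g\otimes F$.
Forms are classified by $\H^1(F,\operatorname{Aut}\g)$. Projecting to the finite
group $\Out\g$ gives the \emph{outer class} of a form, which is a
conjugacy class of homomorphisms $\Gal(\overline F/F)\to\Out\g$;
see \cite[Chapter III]{Ser}.

Steinberg's theorem \cite[Theorem 1.9]{St} states that $\H^1(F,G)$ is trivial
if $G$ is a connected linear group and $F$ is perfect of cohomological dimension
at most one. It applies to $\C((u))$, whose finite extensions are the fields
$\C((u^{1/m}))$.

\begin{lemma}\label{L:split}
Suppose that a form over $F$ splits over a field $\Omega$ in which $F$ is
algebraically closed. Then it splits over every extension of $F$ of the form
$\C((u))$.
\end{lemma}
\begin{proof}
The restriction $\Gal(\overline\Omega/\Omega)\to\Gal(\overline F/F)$ is
surjective. Hence the outer class is trivial over $F$, and so over $\C((u))$.
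The class of the form over $\C((u))$ therefore comes from $\H^1$ of the
adjoint group, which is trivial by Steinberg's theorem.
\end{proof}

\section{Orders and their trace algebras}\label{S:orders}

\begin{definition}
A complex Lie algebra $\G$ is a \emph{$\g$-order} if, for some field
$\Omega\supseteq\C$, it is isomorphic to a complex subalgebra of
$\g\otimes\Omega$ which spans $\g\otimes\Omega$ over $\Omega$.
\end{definition}

Fix such an embedding. The \emph{trace algebra} $T=T(\G)$ is the unital
$\C$-subalgebra of $\Omega$ generated by the elements
\[
\tr_\Omega(\ad x_1\cdots\ad x_n),\qquad x_1,\dots,x_n\in\G .
\]
Let $F$ be its field of fractions, and let $\G_F$ be the $F$-span of $\G$.
The next proposition is an instance of standard facts about algebras
with Capelli identities \cite{Raz}, \cite{Zub}. We include the proof.

\begin{proposition}\label{P:order}
Let $\G$ be a $\g$-order.
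\begin{enumerate}
\item[(a)] $\G_F$ is a form of $\g$ over $F$, and
$\Omega\otimes_F\G_F=\g\otimes\Omega$.
\item[(b)] $\G$ has an ideal $I$ with $TI\subseteq I$ and $FI=\G_F$.
\item[(c)] Up to isomorphism, the pair $(T,\G_F)$ does not depend on the embedding.
\item[(d)] If $\G$ is finitely generated, then so is $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose an $\Omega$-basis $x_1,\dots,x_d\in\G$ of $\g\otimes\Omega$.
The Killing form is non-degenerate and takes values in $T$ on $\G$.
By Cramer's rule, every element of $\G$ has its coordinates in $F$.
Thus $\G_F=\bigoplus Fx_i$.

(b) Let $\U\subseteq\operatorname{End}_\Omega(\g\otimes\Omega)=M_d(\Omega)$
be the unital $\C$-algebra generated by $\ad\G$. It preserves $\G$, and
$\Omega\,\U=M_d(\Omega)$ by Burnside's theorem. Put $N=d^2$ and consider the
Capelli polynomial
\[
c(a_1,\dots,a_N;b)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,
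b_0a_{\sigma(1)}b_1\cdots a_{\sigma(N)}b_N .
\]
It does not vanish on $M_d(\Omega)$. To see this, take for the $a_i$ all the matrix
units, and for the $b_i$ matrix units for which only the term
$\sigma=\mathrm{id}$ survives. As $c$ is multilinear, the $\C$-span $J$ of its
values on $\U$ is a non-zero two-sided ideal of $\U$.
Hence $\Omega J=M_d(\Omega)$.

The polynomial $c$ is alternating in $N=\dim_\Omega M_d(\Omega)$ arguments, and left
multiplication by $a$ on $M_d(\Omega)$ has trace $d\tr(a)$. Therefore
\begin{equation}\label{E:absorb}
d\,\tr(a)\;c(a_1,\dots,a_N;b)=\sum_{i=1}^N c(a_1,\dots,aa_i,\dots,a_N;b).
\end{equation}
Taking $a\in\U$ gives $TJ\subseteq J$. The span $I$ of $J(\G)$ is an ideal of
$\G$ and a $T$-module, and $\Omega I=\g\otimes\Omega$. By (a), $FI=\G_F$.

(c) Since $\G$ spans $\g\otimes\Omega$, the algebra $\U$ acts faithfully on $\G$.
So $\U$, $J$ and $I$ are determined by the complex Lie algebra $\G$.
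By \refE{absorb}, so is the operator of multiplication by $\tr(a)$ on $I$,
for each $a\in\U$. As $T$ acts faithfully on $I$, it is the subalgebra of
$\operatorname{End}_\C(I)$ generated by these operators.
Finally, $\G_F=F\otimes_TI$.

(d) If $\G$ has $r$ generators, then $T$ is a quotient of the algebra generated
by the traces of all monomials in $r$ generic $d\times d$ matrices.
That algebra is finitely generated \cite{Pro}.
\end{proof}

For a finitely generated $\g$-order, $T$ is thus the coordinate algebra of an
irreducible affine variety. We write $\dim T$ for its Krull dimension.
If $\dim T=1$, let $Y$ be the smooth projective curve with function field $F$.
A point $P\in Y$ is \emph{at infinity} if some element of $T$ has a pole at $P$.
The completion of $F$ at $P$ is denoted by $F_P$.

\begin{definition}\label{D:adm}
A finitely generated $\g$-order $\G$ is \emph{admissible} if either
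\begin{enumerate}
\item[(1)] $\dim T\ge2$, or
\item[(2)] $\dim T=1$, there are at least two points at infinity, and
$F_P\otimes_F\G_F$ is split for at least one point $P$ at infinity.
\end{enumerate}
\end{definition}

\section{The families attached to dense subalgebras}\label{S:families}

\subsection{The family of Lie algebras}
For $0\ne X\in\g((z))$ let $\ord X$ be its order in $z$, and let
$\overline X\in\gb$ be its term of lowest order, the \emph{leading term}.
A subspace of $\g((z))$ is dense in the $z$-adic topology exactly if each
$x\otimes z^n$ with $x\ne0$ is the leading term of one of its elements.
The following is the usual degeneration of a filtered algebra to its associated
graded algebra. We write it as a diagonal contraction in the sense of \cite{WW},
as was done for the elliptic algebras in \cite{FdM}.

\begin{proposition}\label{P:rees}
Let $\G\subseteq\g((z))$ be a dense subalgebra of countable dimension.
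Then $\G$ has a basis $\{X_i\}$ such that $\{\overline X_i\}$ is a basis of $\gb$.
If $n_i=\ord X_i$ and $[X_i,X_j]=\sum_kC_{ij}^kX_k$, then
\begin{equation}\label{E:family}
[\overline X_i,\overline X_j]_t=\sum_k t^{\,n_k-n_i-n_j}\,C_{ij}^k\,\overline X_k
\end{equation}
is a jump deformation of $\gb$ to $\G$.
\end{proposition}
\begin{proof}
Run through a countable spanning set of $\G$. Suppose that $X_1,\dots,X_m$ have
linearly independent leading terms, and let $X$ be the next element outside
their span. As long as $\overline X$ lies in the span of
$\overline X_1,\dots,\overline X_m$, we can raise the order of $X$ by subtracting a
combination of the $X_i$. This stops at the latest when the order exceeds
$n_1,\dots,n_m$. Call the resulting non-zero element $X_{m+1}$.

We obtain a basis of $\G$ with independent leading terms. So a non-zero finite sum
$\sum a_iX_i$ has order $n=\min\{n_i\mid a_i\neq0\}$ and leading term
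$\sum_{n_i=n}a_i\overline X_i$. By density the $\overline X_i$ span $\gb$.
Since $[X_i,X_j]$ has order at least $n_i+n_j$, no negative power of $t$
occurs in \refE{family}. Comparing the terms of order $n_i+n_j$ shows that
$t=0$ gives the bracket of $\gb$. For $t=\alpha\ne0$ the map
$\overline X_i\mapsto\alpha^{-n_i}X_i$ is an isomorphism onto $\G$.
This also proves the Jacobi identity, which is polynomial in $t$.
\end{proof}

\subsection{The centrally extended family}
The two-cocycle $\gamma(X,X')=\res_{z=0}\beta(X,dX')$ of $\g((z))$ defines a
central extension $\Gh=\G\oplus\C\mathbf c$ of each subalgebra $\G$.
For $\G=\gb$ this is the affine Lie algebra $\gh$.

\begin{proposition}\label{P:central}
In the situation of \refP{rees}, adding the central term
\[
t^{-n_i-n_j}\,\gamma(X_i,X_j)\,\mathbf c
\]
to \refE{family} gives a jump deformation of $\gh$ to $\Gh$.
If $\G\not\cong\gb$, then $\Gh\not\cong\gh$.
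\end{proposition}
\begin{proof}
We have $\gamma(X_i,X_j)=0$ if $n_i+n_j>0$, and
$\gamma(X_i,X_j)=\gamma(\overline X_i,\overline X_j)$ if $n_i+n_j=0$.
So the new term is polynomial in $t$, and its value at $t=0$ is
$\gamma(\overline X_i,\overline X_j)\mathbf c$.
For $t\neq0$ use the same rescaling as above, with $\mathbf c$ fixed.
A dense subalgebra has trivial centre, so $\G$ is the quotient of $\Gh$ by its
centre. This gives the last statement.
\end{proof}

\subsection{Dense embeddings of admissible orders}
On a curve we expand at a point at infinity. In higher dimension we use the
classical device of expanding along a transcendental arc, and we let the arc
run to infinity.

\begin{proposition}\label{P:dense}
Every admissible $\g$-order is isomorphic to a dense subalgebra of $\g((z))$.
\end{proposition}
\begin{proof}
It suffices to find a $\C$-embedding of fields $\phi:F\to\C((z))$ such that
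\begin{equation}\label{E:arc}
\C((z))\otimes_F\G_F\ \text{is split},\qquad
\phi(T)\ \text{contains elements of every order}.
\end{equation}
Indeed, a splitting then embeds $\G$ in $\g((z))$, and $\phi(T)$ is dense in
$\C((z))$. By \refP{order}, the ideal $I$ contains a $\C((z))$-basis
$y_1,\dots,y_d$ of $\g((z))$. So $\G$ contains the dense subspace
$\sum\phi(T)y_i$.

Let $\dim T=1$. Choose a point $P$ at infinity at which the form splits, and a
second point $Q$ at infinity. Let $\phi$ be the inclusion
$F\subset F_P\cong\C((z))$. The normalization $\widetilde T$ of $T$ consists of the
functions on $Y$ whose poles lie at infinity. By the Riemann--Roch theorem,
every integer is the order at $P$ of a function which is regular outside
$\{P,Q\}$. There is $f\neq0$ with $f\widetilde T\subseteq T$, so every
order also occurs in $T$.

Let $\dim T=n\ge2$. Choose a finite extension $F'$ of $F$ which splits $\G_F$, and a
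transcendence basis $u_1,\dots,u_n\in T$ of $F$. Regard the $u_j$ as coordinates on
$\mathbb P^1\times\mathbb A^{n-1}$, and let $Z$ be the normalization of this variety
in $F'$. Let $E$ be an irreducible component of the preimage of
$\{\infty\}\times\mathbb A^{n-1}$ in $Z$. It is a divisor, and
$(u_2,\dots,u_n):E\to\mathbb A^{n-1}$ is finite and surjective.
At a general point $p\in E$, both $Z$ and $E$ are smooth, this map is \'etale,
and no other component of the preimage passes through $p$.
Let $\pi$ be a local equation of $E$ at $p$. Then
\[
\pi,\quad u_2-u_2(p),\quad\dots,\quad u_n-u_n(p)
\]
are regular parameters of $\mathcal O_{Z,p}$, and $u_1$ is a unit times
$\pi^{-m}$ for some $m\ge1$. Define $\phi:\mathcal O_{Z,p}\to\C[[z]]$ by expanding
in these parameters and substituting
\[
\pi\mapsto z,\qquad u_j-u_j(p)\mapsto\exp(z^{j-1})-1\qquad(2\le j\le n).
\]
The series $z,\exp(z),\dots,\exp(z^{n-1})$ are algebraically independent,
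because distinct monomials in them have distinct rates of growth as
$z\to+\infty$. So $\phi$ is injective on $\C[\pi,u_2,\dots,u_n]$.
The domain $\mathcal O_{Z,p}$ is algebraic over this ring, so each of its non-zero
ideals contains a non-zero element of this ring. Hence $\phi$ is injective.
It extends to $F'$, which gives the first condition in \refE{arc}.
The elements $\phi(u_1)$ and $\phi(u_2-u_2(p))$ of $\phi(T)$ have orders $-m$ and
$1$, which gives the second.
\end{proof}

\begin{example}
The substitution $z_1=z$, $z_j=\exp(z^{j-1})$ for $j\ge2$ embeds the toroidal
algebra $\g\otimes\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ densely in $\g((z))$.
For $\g\otimes\C[z_1,z_2]$ one can take $z_1=z^{-1}$ and $z_2=\exp(z)-1$.
Each sum in \refE{family} is finite, as the definition of a deformation requires.
Unlike in \cite{FS2}, however, the exponents need not be uniformly bounded,
so these families need not be almost-graded.
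\end{example}

\section{Classification of the jump deformations}\label{S:class}

We turn to the converse. The formal rigidity of $\gb$ does not make a
global family trivial, but it does embed the generic fibre in $\gb((s))$.
We use the notation
\[
K=\C((s))\ \subset\ D=\C[z^{-1},z]((s))\ \subset\ \Omega=\C(z)((s)),
\]
so that $\gb((s))=\g\otimes D$. Let $v$ be the $s$-adic valuation of $\Omega$.
If $v(f)\ge0$, then $\bar f\in\C(z)$ is the residue of $f$ modulo $s$.
For a $K$-subspace $W$ of $\Omega$ or of $\g\otimes\Omega$, let $\red W$ be the
space of residues of those elements of $W$ which involve no negative power of $s$.

\subsection{From a family to an embedding}
The first half of the next proof is the standard comparison of a very general
fibre with the geometric generic fibre.

\begin{lemma}\label{L:embed}
Let $\M$ be a deformation of $\gb$ over an irreducible affine curve $S$, and let
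$\G$ be a finitely generated Lie algebra. Suppose that $\M|_x\cong\G$ for
uncountably many $x\in S$. Then there is an injective homomorphism of Lie
$K$-algebras
\begin{equation}\label{E:rho}
\rho:K\otimes\G\to\g\otimes D\qquad\text{with}\qquad
\red\rho(K\otimes\G)=\gb .
\end{equation}
\end{lemma}
\begin{proof}
Put $A=\C[S]$. Both $\M$ and $\G$ are given by countably many structure
constants. Hence $A$, $\M$ and $\G$ arise by extension of scalars from objects
$A_\kk$, $\M_\kk$ and $\G_\kk$ over a countable algebraically closed field
$\kk\subset\C$. As $S(\kk)$ is countable, there is $x\notin S(\kk)$ with
$\M|_x\cong\G$. Evaluation at $x$ is injective on the one-dimensional domain
$A_\kk$, so it makes $\C$ an extension of the function field $\kk(S)$.

Let $\Lambda$ be an algebraic closure of $\C(S)$. Both $\C$ and $\Lambda$ are
algebraically closed extensions of $\kk(S)$ of transcendence degree
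$2^{\aleph_0}$, so they are isomorphic over $\kk(S)$. The isomorphism
$\C\otimes_\kk\G_\kk\cong\C\otimes_{A_\kk}\M_\kk$ therefore gives an isomorphism
of Lie $\Lambda$-algebras
\[
\Lambda\otimes_\C\G=\Lambda\otimes_\kk\G_\kk\ \cong\
\Lambda\otimes_{A_\kk}\M_\kk=\Lambda\otimes_A\M .
\]
The images of finitely many generators of $\G$ lie in $K'\otimes_A\M$ for some
finite extension $K'$ of $\C(S)$. We obtain a homomorphism
$K'\otimes\G\to K'\otimes_A\M$. It is bijective because it becomes so over $\Lambda$.

On the normalization of $S$ in $K'$, choose a point above the base point and a
local parameter $s$ there. This embeds $K'$ in $K$ and $A$ in $\C[[s]]$,
compatibly with the augmentations. Thus $\M'=\C[[s]]\otimes_A\M$ is a deformation
of $\gb$ with $\M'[s^{-1}]\cong K\otimes\G$. Its bracket extends from
$\C[[s]]\otimes\gb$ to $\gb[[s]]$. By \refT{LR}, $\M'$ embeds in $\gb[[s]]$
with the undeformed bracket, by a map which is the identity modulo $s$.
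Inverting $s$ gives $\rho$.
\end{proof}

\subsection{The valuation on the trace algebra}

\begin{proposition}\label{P:necessary}
A finitely generated Lie algebra $\G$ which admits an embedding \refE{rho} is an
admissible $\g$-order.
\end{proposition}
\begin{proof}
We identify $\G$ with $\rho(1\otimes\G)$. We will use the following observation twice.
If $f_1,\dots,f_r\in\Omega$ have valuation zero and $\C$-linearly independent
residues, then $v(\sum a_if_i)=\min v(a_i)$ for all $a_i\in K$. Consequently
\begin{equation}\label{E:obs}
\red\Big(\sum Kf_i\Big)=\sum\C\bar f_i .
\end{equation}

\medskip
{\bf 1.} Elements of $K\G$ which reduce to a basis of $\g\otimes1$ form an
$\Omega$-basis of $\g\otimes\Omega$. So $\G$ is a $\g$-order, and $T\subseteq D$.
Choose $y\ne0$ in the ideal $I$ of \refP{order}. The map $f\mapsto fy$ embeds $T$
in $\G$. As $\rho$ is injective, so is the multiplication map
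$K\otimes T\to\Omega$. Hence $K$ and $F$ are linearly disjoint over $\C$.
In particular,
\begin{equation}\label{E:disjoint}
F\cap K=\C .
\end{equation}
Take $x,x'\in\g$ with $\beta(x,x')=1$, and take $X,X'\in K\G$ which reduce to
$x\otimes z^n$ and $x'\otimes1$. Then $\tr(\ad X\ad X')$ lies in $KT$ and has
residue $z^n$. Together with $T\subseteq D$ this gives
\begin{equation}\label{E:redT}
\red(KT)=\C[z^{-1},z].
\end{equation}
So $T\neq\C$, and therefore $\dim T\ge1$. If $\dim T\ge2$ we are done.
From now on let $\dim T=1$.

\medskip
{\bf 2.} Suppose that $v$ is trivial on $F$. Then the residue map embeds $F$ in
$\C(z)$. By \refE{obs} and \refE{redT} it maps $T$ onto $\C[z^{-1},z]$, and so
it maps $F$ onto $\C(z)$. In particular there are two points at infinity.
The valuation $v$ is also trivial on every algebraic extension of $F$ inside
$\Omega$. The residue map is therefore injective on such an extension, which must then
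equal $F$. By \refL{split}, $\G_F$ splits at both points at infinity.

\medskip
{\bf 3.} Suppose from now on that $v$ is not trivial on $F$. Then
$v|_F=e\cdot\ord_P$ for a point $P\in Y$ and an integer $e\ge1$.
Let $u\in F$ be a local parameter at $P$. As $\Omega$ is complete, the
inclusion $F\subset\Omega$ extends to $F_P=\C((u))\subset\Omega$. Write
\[
u=\sum_{i\ge e}u_i\,s^i,\qquad u_i\in\C(z),\qquad \xi:=u_e\ne0 .
\]
We claim that $\xi$ is not constant.

Assume that it is. By \refE{disjoint} there is a first index $r$ with
$u_r\notin\C$, and $r>e$. Thus $u=a+s^r\eta$ with $a\in K$, $v(a)=e$, $v(\eta)=0$ and
$\bar\eta=u_r$. Let $W\subseteq\Omega$ be the ring of all sums
$\sum_{i\ge i_0}p_i(\eta)s^i$, where the $p_i$ are complex polynomials.
Since $\bar\eta$ is transcendental over $\C$, the valuation of such a sum is the
least $i$ with $p_i\neq0$. Hence $W$ is a complete $K$-subalgebra of $\Omega$ with
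$\red W=\C[\bar\eta]$. It contains $u$ and
\[
u^{-1}=a^{-1}\sum_{j\ge0}(-a^{-1}s^r\eta)^j ,
\]
and therefore all of $\C((u))$. Now \refE{redT} gives
$\C[z^{-1},z]\subseteq\C[\bar\eta]$. This is impossible, since the units of a
polynomial ring are constant. The claim follows.

\medskip
{\bf 4.} If $f\in T$ has order $n$ at $P$, then the residue of $s^{-en}f$ is a
non-zero multiple of $\xi^n$. Every finite-dimensional subspace of $T$ has a basis
whose elements have distinct orders at $P$, and by Step~3 the powers of $\xi$ are
linearly independent. So \refE{obs} and \refE{redT} give
\[
\C[z^{-1},z]=\operatorname{span}_\C\{\xi^{\,\ord_Pf}\mid 0\ne f\in T\}.
\]
Hence $\C(\xi)=\C(z)$. Moreover, since $z$ is a non-constant unit, this ring lies
neither in $\C[\xi]$ nor in $\C[\xi^{-1}]$. So $T$ contains a function with a pole
at $P$, and also a non-zero function which vanishes at $P$. The latter has a pole
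at some point $Q\ne P$. Thus $P$ and $Q$ are two points at infinity.

\medskip
{\bf 5.} It remains to see that the form splits at $P$. Suppose that
$w\in\Omega$ satisfies $w^m=u$ with $m\ge1$. Then the residue of $s^{-v(w)}w$ is an
$m$-th root of $\xi$ in $\C(z)=\C(\xi)$, so $m=1$. Hence $F_P=\C((u))$ is
algebraically closed in $\Omega$. The form $F_P\otimes_F\G_F$ splits over
$\Omega$, so it is split by \refL{split}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:main}
Let $\g$ be a finite-dimensional complex simple Lie algebra and
$\gb=\g\otimes\C[z^{-1},z]$. For a finitely generated complex Lie algebra $\G$
the following are equivalent.
\begin{enumerate}
\item[(i)] There is a jump deformation of $\gb$ to $\G$.
\item[(ii)] Some deformation of $\gb$ over an irreducible affine curve has
uncountably many fibres isomorphic to $\G$.
\item[(iii)] $\G$ is an admissible $\g$-order in the sense of \refD{adm}.
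\item[(iv)] $\G$ is isomorphic to a dense subalgebra of $\g((z))$.
\end{enumerate}
If these conditions hold, the jump deformation can be chosen of the diagonal form
\refE{family}, and it then extends to a jump deformation of $\gh$ to a
one-dimensional central extension of $\G$. Unless $\G\cong\gb$, both families are
non-trivial on every Zariski or analytic neighbourhood of $t=0$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By \refL{embed} and \refP{necessary}, (ii) implies (iii).
By \refP{dense}, (iii) implies (iv), and by \refP{rees}, (iv) implies (i).
The central extension is given by \refP{central}. If $\G\not\cong\gb$, then in
both families no fibre over $t\neq0$ is isomorphic to the special fibre.
\end{proof}

Bases of higher dimension give nothing new. Suppose that the fibres of a deformation
of $\gb$ over an irreducible affine variety of positive dimension are isomorphic to
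$\G$ on a dense open set. Restricting to an irreducible curve which passes through the
base point and meets this set gives (ii).

\begin{corollary}\label{C:current}
Let $B\neq0$ be a finitely generated commutative unital algebra.
There is a jump deformation of $\gb$ to $\g\otimes B$ if and only if $B$ is a domain and
either $\dim B\ge2$, or $\dim B=1$ and there are at least two points at infinity.
Moreover, $\g\otimes B\cong\gb$ only if $B\cong\C[z^{-1},z]$.
\end{corollary}
\begin{proof}
As $[\g,\g]=\g$, the algebra $\g\otimes B$ is finitely generated.
Every non-zero ideal of a $\g$-order spans the ambient simple algebra, so two
non-zero ideals never commute. If $ab=0$ in $B$, the ideals $\g\otimes aB$ and
$\g\otimes bB$ commute. Hence $\g\otimes B$ can be a $\g$-order only if $B$ is a
domain. If $B$ is a domain, then $\g\otimes B$ is a $\g$-order in
$\g\otimes\operatorname{Frac}B$. All traces lie in $B$, and the Killing form takes
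the value $\beta(x,y)b$ on $x\otimes b$ and $y\otimes1$. So the trace algebra is
$B$, and the form is split. Now apply \refT{main} and \refP{order}(c).
\end{proof}

The last assertion of the corollary is also contained in
\cite[Proposition 4.7]{FS2}.

\begin{example}
(a) The current algebra of a compact Riemann surface of any genus with $N\ge1$
marked points is a jump deformation of $\gb$ exactly if $N\ge2$.

(b) The splitting condition in \refD{adm} is a real restriction. Let
$\G\subset\gb$ be the twisted loop algebra of a diagram automorphism $\sigma$ of
order $m>1$. Then $T=\C[z^{-m},z^m]$ has two points at infinity. At each of them the
outer class sends a generator of the Galois group to $\sigma^{\pm1}$. Hence there
is no jump deformation of $\gb$ to $\G$.
\end{example}

\section{Rigidity in countable dimension}\label{S:rigid}

In this section $\L$ is any Lie algebra of countably infinite dimension, and
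$R=\C[t]$. Recall that $\L$ is \emph{locally finite} if all its finitely generated
subalgebras are finite-dimensional.

\subsection{Adjoining power series}
In \refS{families} the algebra $\gb$ was enlarged by transcendental series.
We now do something similar inside $\L[[t]]$. The difficulty is to choose the series
so that the resulting algebra is a free $R$-module.

Fix a basis $e_1,e_2,\dots$ of $\L$. Its coordinate forms $\lambda_i$ extend to
maps $\L[[t]]\to\C[[t]]$. The \emph{support} of $x\in\L$ is the set of $i$ with
$\lambda_i(x)\ne0$. By a \emph{monomial} $\mu(y_1,\dots,y_r)$, $r\ge1$, we mean an
iterated bracket in which each variable $y_l$ occurs exactly once and all other entries
are basis vectors. A single variable counts as a monomial. There are countably
many multilinear forms $\lambda_i\circ\mu$, and we list them as
$\psi_1,\psi_2,\dots$.

\begin{lemma}\label{L:null}
Every infinite dimensional subspace $\E\subseteq\L$ contains non-zero vectors
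$v_1,v_2,\dots$ with pairwise disjoint supports such that
\begin{equation}\label{E:null}
\psi_j(v_{k_1},\dots,v_{k_r})=0\qquad\text{whenever}\quad\max_l k_l\ge j .
\end{equation}
\end{lemma}
\begin{proof}
Given $v_1,\dots,v_{k-1}$, impose the following conditions on $v\in\E$.
First, $\lambda_i(v)=0$ for all $i$ in the supports of the earlier vectors.
Second, each of $\psi_1,\dots,\psi_k$ vanishes on all tuples from
$\{v_1,\dots,v_{k-1},v\}$ in which $v$ occurs. These are finitely many homogeneous
polynomial equations of positive degree in $v$. They have a non-zero
solution $v_k$ in any subspace whose dimension exceeds their number.
\end{proof}

\begin{proposition}\label{P:notlf}
If $\L$ is not locally finite, then it has a deformation $\M$ with base $R$ such that
\begin{enumerate}
\item[(a)] no fibre $\M|_\alpha$ with $\alpha\ne0$ is finitely generated;
\item[(b)] the Lie $\C[[t]]$-algebras $\C[[t]]\otimes_R\M$ and $\C[[t]]\otimes\L$
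are not isomorphic. Here the tensor products are not completed.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf 1.} Let $\E\subseteq\L$ be a finitely generated subalgebra of infinite
dimension, and choose $v_k\in\E$ as in \refL{null}. Let $\kk_0\subset\C$ be a countable
field containing the structure constants of $\L$ and the coordinates of all $v_k$.
Choose complex numbers $a_{n,k}$, $n,k\ge1$, which are algebraically independent
over $\kk_0$. Put
\[
w_n=\sum_{k\ge1}a_{n,k}\,t^kv_k\in\L[[t]],\qquad
\kk_n=\kk_0(a_{m,k}\mid m\le n,\ k\ge1).
\]
Let $\mathcal N_n$ be the $R$-subalgebra of $\L[[t]]$ generated by $\L$ and
$w_1,\dots,w_n$. It is spanned over $R$ by the countably many elements
\begin{equation}\label{E:span}
e_i\quad\text{and}\quad\mu(w_{n_1},\dots,w_{n_r}),\qquad n_1,\dots,n_r\le n .
\end{equation}
Expanding and using \refE{null}, we see that each coordinate of each of these
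elements is a \emph{polynomial} in $t$, with coefficients in $\kk_n$. Define
\[
\M_n=\{x\in\L[[t]]\mid t^mx\in\mathcal N_n\text{ for some }m\ge0\},
\qquad \M=\bigcup_n\M_n .
\]
These are Lie $R$-algebras, and $\lambda_i(\M)\subseteq R$ for all $i$.
We have $\L\subseteq\M$ and $\M\cap t^m\L[[t]]=t^m\M$. In particular $\M/t\M=\L$.

\medskip
{\bf 2.} We show that $\M$ is free, by the argument of Pontryagin's criterion for
abelian groups. The space $\C(t)\otimes_R\M$ is the union of a chain
$0=V_0\subset V_1\subset\cdots$ of finite-dimensional subspaces. Finitely many of the
$\lambda_i$ separate the elements of $V_j$. So $\M\cap V_j$ embeds in a free module of
finite rank and is finitely generated. The quotients
$(\M\cap V_{j+1})/(\M\cap V_j)$ are finitely generated and torsion free, hence free.
Therefore $\M$ is free, and it is a deformation of $\L$.

\medskip
{\bf 3.} For $x\in\M$ and $\alpha\in\C$, let $\ev_\alpha(x)$ be the sequence of the
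values at $\alpha$ of the polynomials $\lambda_i(x)$. We claim that
\begin{equation}\label{E:key}
\ev_\alpha(w_{n+1})\notin\ev_\alpha(\M_n)\qquad\text{for all }n\text{ and all }\alpha\ne0 .
\end{equation}
The space $\ev_\alpha(\M_n)=\ev_\alpha(\mathcal N_n)$ is spanned over $\C$ by the
images of the elements \refE{span}. So the entries of any one of its elements lie in a
field $\kk_n(\alpha,b_1,\dots,b_m)$, which has finite transcendence degree over
$\kk_n$. For $i$ in the support of $v_k$, the $i$-th entry of $\ev_\alpha(w_{n+1})$
is $a_{n+1,k}\,\alpha^k\lambda_i(v_k)$. If \refE{key} failed, such a field would
contain $a_{n+1,k}$ for all $k$, which is impossible.

The map $\ev_\alpha$ vanishes on $(t-\alpha)\M$. By \refE{key}, the images of the
$\M_n$ in $\M|_\alpha$ are proper subalgebras. They form a chain with union
$\M|_\alpha$, and (a) follows.

\medskip
{\bf 4.} Put $O=\C[[t]]$, a flat $R$-algebra. Suppose that there is an isomorphism
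$O\otimes_R\M\cong O\otimes\L$. It maps the finitely many generators of
$\E\subset\M$ into $O\otimes\L'$ for some finitely generated subalgebra $\L'$ of
$\L$. Let $\mathcal Q\subseteq O\otimes_R\M$ be the preimage of $O\otimes\L'$.
Then $\mathcal Q$ is a finitely generated Lie $O$-algebra containing $\E$, and
$(O\otimes_R\M)/\mathcal Q$ is a free $O$-module. For all $n$ and $m$ we have
\[
w_n-\sum_{k<m}a_{n,k}t^kv_k\in t^m\M .
\]
So the class of $w_n$ in this free module is divisible by every power of $t$.
Hence $w_n\in\mathcal Q$ for all $n$.

Being finitely generated, $\mathcal Q$ lies in $O\otimes_R\M_n$ for some $n$.
Thus $w_{n+1}$ vanishes in $O\otimes_R(\M/\M_n)$. It then vanishes in
$\C((t))\otimes_R(\M/\M_n)$, and hence in $\C(t)\otimes_R(\M/\M_n)$.
So $p\,w_{n+1}\in\M_n$ for some non-zero $p\in R$.
Evaluating at a point $\alpha\neq0$ with $p(\alpha)\ne0$ contradicts \refE{key}.
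This proves (b).
\end{proof}

\subsection{Locally finite algebras}
Here we build one family which performs an In\"on\"u--Wigner contraction \cite{IW}
at each point of a sequence tending to the origin.

\begin{proposition}\label{P:lf}
Let $\L$ be the union of finite-dimensional subalgebras
$0=\L_0\subseteq\L_1\subseteq\L_2\subseteq\cdots$. Then $\L$ has a deformation with
base $R$ whose fibre at $t=1/j$, for every $j\ge1$, is the semidirect product
$\L_j\ltimes(\L/\L_j)$, where the $\L_j$-module $\L/\L_j$ is an abelian ideal.
\end{proposition}
\begin{proof}
Write $\L_n=\L_{n-1}\oplus U_n$ as vector spaces, and put
$p_n=\prod_{1\le j<n}(1-jt)$. Consider
\[
\M=\bigoplus_{n\ge1}p_nR\otimes U_n=\sum_{n\ge1}p_nR\otimes\L_n\ \subseteq\ R\otimes\L .
\]
The first expression shows that $\M$ is free, and the second that it is a subalgebra.
Since $p_n(0)=1$, its fibre at $0$ is $\L$.
Let $R'$ be the local ring at $t=1/j$, and put $\tau=1-jt$.
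In $R'$ the element $p_n$ is a unit for $n\le j$, and it is a unit times $\tau$ for $n>j$.
Hence
\[
R'\otimes_R\M=R'\otimes\L_j+\tau R'\otimes\L .
\]
Modulo $\tau(R'\otimes_R\M)$, the first summand gives the subalgebra $\L_j$.
The second gives a complementary abelian ideal, isomorphic to $\L/\L_j$ as an
$\L_j$-module.
\end{proof}

\subsection{The structure of rigid algebras}

\begin{theorem}\label{T:nonrigid}
Let $\L$ be a complex Lie algebra of countably infinite dimension.
\begin{enumerate}
\item[(a)] If $\L$ is geometrically or analytically rigid, then $\L$ is locally
finite, and it is the semidirect product of a finite-dimensional subalgebra and an
abelian ideal.
\item[(b)] If $\L$ is finitely generated, then it has a deformation over the affine
line in which no fibre other than the special one is isomorphic to $\L$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The regular or holomorphic functions on a neighbourhood of $t=0$ map to
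$\C[[t]]$. So a family which is trivial on such a neighbourhood becomes trivial
after tensoring with $\C[[t]]$. By \refP{notlf}(b), $\L$ must be locally finite.
Having countable dimension, it then satisfies the hypothesis of \refP{lf}.
Every neighbourhood of $0$ contains $1/j$ for large $j$, and so
$\L\cong\L_j\ltimes(\L/\L_j)$ for such $j$.

(b) The algebra $\L$ is not locally finite, so \refP{notlf}(a) applies.
\end{proof}

In both constructions $\M/t^m\M=(R/t^mR)\otimes\L$ for all $m$.
Thus the families are formally trivial, whether or not $\H^2(\L,\L)$ vanishes.

\begin{corollary}
The following Lie algebras are neither geometrically nor analytically rigid:
\begin{enumerate}
\item[(a)] all finitely generated Lie algebras of infinite dimension, in particular
the Witt and Virasoro algebras and all infinite dimensional Kac--Moody algebras
of finite rank;
\item[(b)] all simple Lie algebras of countably infinite dimension;
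\item[(c)] all current algebras $\mathfrak a\otimes B$, where $\mathfrak a$ is a
non-abelian finite-dimensional Lie algebra and $B$ is a commutative domain with a
countably infinite basis over $\C$.
\end{enumerate}
\end{corollary}
\begin{proof}
Only (c) needs an argument. An abelian ideal of finite codimension would contain
$\mathfrak a\otimes B'$ for a subspace $B'\subseteq B$ of finite codimension.
This forces $B'\cdot B'=0$, which is impossible in a domain.
\end{proof}

We do not determine which of the algebras allowed by \refT{nonrigid}(a) are
rigid. In the analytic sense at least one of them is.

\begin{proposition}\label{P:example}
Let $W$ be a vector space of countably infinite dimension, and let
$\mathfrak{sl}_2$ act on the first factor of $\C^2\otimes W$. Then
$\mathfrak{sl}_2\ltimes(\C^2\otimes W)$ is analytically rigid.
\end{proposition}

\appendix
\section{Proof of \refP{example}}

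Put $\s=\mathfrak{sl}_2$, with standard basis $e,h,f$, and let $V=\C^2\otimes W$ and
$\L=\s\ltimes V$. We use two results from commutative algebra. The ring of functions
holomorphic near a closed polydisc is Noetherian \cite{Fri}. Over a commutative
Noetherian domain, every projective module which is not finitely generated is free
\cite{Bass}.

\medskip
{\bf 1.} We show that $\H^2(\L,\L)=0$. As an $\s$-module, each cochain space is a
finite direct sum of tensor products of a finite-dimensional module with a trivial one.
So it is semisimple. Since $\s$ acts trivially on cohomology, each class contains an
$\s$-invariant cocycle $\omega$. The weights of $\s$ are even and those of $V$ are
odd, so
\[
\omega(\s,\s)\subseteq\s,\qquad\omega(\s,V)\subseteq V,\qquad\omega(V,V)\subseteq\s .
\]
The first component is a multiple of the bracket. We remove it by adding a multiple of
the coboundary of the projection $\L\to\s$. The second component has the form
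$\omega(x,v)=x\cdot bv$ with $b\in\operatorname{End}W$. For $x,y\in\s$ and $v\in V$ the
cocycle condition reads $[x,y]\cdot bv=0$, so $b=0$. On $V$ the cocycle condition reads
\[
\omega(v_1,v_2)\cdot v_3+\omega(v_2,v_3)\cdot v_1+\omega(v_3,v_1)\cdot v_2=0 .
\]
Given $v_1,v_2\in\C^2\otimes W_0$ with $W_0$ finite-dimensional, let $v_3$ run through
$\C^2\otimes w$ for some $w\notin W_0$. This gives $\omega(v_1,v_2)=0$.
Hence $\omega=0$.

\medskip
{\bf 2.} Consider an analytic deformation over a neighbourhood of $0\in\C^k$.
Let $A$ be the ring of functions holomorphic near a small closed polydisc centred at $0$,
and let $\M=A\otimes\L$ carry the deformed bracket. We will shrink the polydisc finitely
many times. Put $\widehat A=\C[[t_1,\dots,t_k]]$. The algebra $\M$ embeds in its
completion. By Step~1, this completion is isomorphic to the undeformed algebra
\[
\widehat\L=(\widehat A\otimes\s)\ltimes\widehat V,\qquad
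\widehat V=V[[t_1,\dots,t_k]],
\]
by an $\widehat A$-linear map which is the identity at $0$.
We regard $\M$ as a subalgebra of $\widehat\L$.

Let $x=1\otimes h\in\M$, and write $x=h'+v'$ with $h'\in\widehat A\otimes\s$ and
$v'\in\widehat V$. Put $q=-\det h'$, so that $q(0)=1$. The square of $h'$ acts on
$\widehat V$ as $q$. So $h'$ acts invertibly there, and $x$ is conjugate to $h'$ under
$\exp(\ad\widehat V)$. Hence $X=\ad x$ satisfies
\begin{equation}\label{E:minpol}
X(X^2-q)(X^2-4q)=0 .
\end{equation}
Let $v_+\in V$ be a non-zero vector of weight $1$, and put $y=1\otimes(e+v_+)\in\M$. Then
\[
X^5y=5q\,X^3y-4q^2Xy .
\]
The elements $Xy$, $X^3y$ and $X^5y$ lie in $\M$. The values $2e+v_+$ and $8e+v_+$ of
the first two at $0$ are linearly independent. Cramer's rule, applied to the coordinates in
$A\otimes\L$, shows that $q\in A$ after shrinking. After shrinking again, $q$ has an
invertible square root in $A$ with value $1$ at $0$. Dividing $x$ by it, we may assume
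that $q=1$.

\medskip
{\bf 3.} By \refE{minpol}, $\M$ is the direct sum of the eigenspaces $\M^j$ of $X$ for
$-2\le j\le2$. Each $\M^j$ is projective, and its fibre at $0$ is the weight space of
weight $j$ in $\L$. By Bass's theorem $\M^1$ is free, so $\M^1\cong A\otimes W$.
By the same theorem $\M^0$ and $\M^{\pm2}$ are finitely generated, since their fibres at
$0$ are one-dimensional. After shrinking, these three modules are free of rank one,
$x$ generates $\M^0$, and there are generators $x_\pm$ of $\M^{\pm2}$ with
$[x_+,x_-]=x$. Thus $\M^{-2}\oplus\M^0\oplus\M^2\cong A\otimes\s$.

Since $\pm3$ are not eigenvalues of $X$, the maps $\ad x_-:\M^1\to\M^{-1}$ and
$\ad x_+:\M^{-1}\to\M^1$ are inverse to each other. So
$\M^1\oplus\M^{-1}\cong A\otimes V$ as a module over $A\otimes\s$.
Finally, $X^3=4X$ on $\widehat\L/\widehat V$. Hence $\M^{\pm1}\subseteq\widehat V$, and
$\M^1\oplus\M^{-1}$ is abelian. Therefore $\M$ is isomorphic to $A\otimes\L$ with the
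undeformed bracket, and the deformation is trivial on the open polydisc. \qed

\end{document}
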